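\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cU{\mathcal{U}}
\def\eps{\varepsilon}
\def\bR{\mathbb{R}}
\def\bN{\mathbb{N}}
\def\wt{\widetilde}
\def\tr{\mathrm{tr}\,}
\def\Op{\mathrm{Op}}
\def\hp{\hat{p}}

\title{The relativistic Vlasov limit of Hartree dynamics:\\ a short proof with coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dietler, Rademacher and Schlein showed that the Hartree evolution of $N$ fermions with relativistic dispersion stays close in trace norm to the quantized Vlasov evolution, with relative error $N^{-1/3}$. We give a short, self-contained proof of their theorem, with one derivative less on the initial data. We superpose coherent states moving along the Vlasov characteristics. The error is then controlled by Taylor's formula and integration by parts, and the relativistic kinetic energy needs no estimate of its own.
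\end{abstract}

\section{Introduction}

Consider $N$ fermions with relativistic dispersion, occupying a volume of order one and interacting through a real potential $V$. In the mean-field regime the effective Planck constant is $\eps = N^{-1/3}$, a notation that we keep from now on. For suitable $V$ and initial states, it is known from \cite{BPS} that the one-particle reduced density is well described by the Hartree equation
\begin{equation}\label{eq:H}
i\eps\,\partial_t \omega_{N,t} = \Big[ \sqrt{1-\eps^2\Delta} + V*\rho_t \,,\, \omega_{N,t} \Big], \qquad \rho_t(x) = N^{-1}\omega_{N,t}(x;x).
\end{equation}
To pass between operators on $L^2(\bR^3)$ and functions on the phase space $\bR^3\times\bR^3$, set
\begin{equation}\label{eq:Op}
\Op(f)(x;y) = \int dv\, f\Big(\frac{x+y}{2},v\Big)\, e^{iv\cdot(x-y)/\eps}.
\end{equation}
If $\omega = N\,\Op(W)$, then $\omega$ is called the Weyl quantization of $W$, and $W$ the Wigner transform of $\omega$. The classical counterpart of \eqref{eq:H} is the relativistic Vlasov equation
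\begin{equation}\label{eq:V}
\partial_t \wt W_{N,t} + \frac{v}{\sqrt{1+v^2}}\cdot\nabla_x \wt W_{N,t} = \nabla(V*\wt\rho_t)\cdot\nabla_v \wt W_{N,t},
\end{equation}
where $\wt\rho_t(x)=\int dv\,\wt W_{N,t}(x,v)$.

Weak convergence from Hartree to Vlasov dynamics was proved in \cite{LP} and, with relativistic dispersion, in \cite{AMS}. Rates in strong norms were obtained for the non-relativistic problem in \cite{APPP,AKN,BPSS}. The subject of this note is the main theorem of Dietler, Rademacher and Schlein \cite[Theorem 2.1]{DRS}, which bounds the trace norm of $\omega_{N,t}-N\,\Op(\wt W_{N,t})$ by a quantity of order $N\eps$. Their proof inserts $N\,\Op(\wt W_{N,t})$ into \eqref{eq:H}, and estimates the three resulting errors through weighted Sobolev norms of their integral kernels. Two of the estimates come from \cite{BPSS}, the kinetic one takes a separate computation, and six derivatives have to be propagated along \eqref{eq:V}. Leopold and Saffirio \cite{LeS} extended this method to singular potentials, using the estimates of \cite{LaS}.

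We insert into \eqref{eq:H} a superposition of coherent states instead, namely the Toeplitz (or anti-Wick) quantization of $\wt W_{N,t}$. A coherent state whose centre follows a characteristic evolves exactly with the linearization of the Hamiltonian at that centre. The error is therefore an integral of commutators of Taylor remainders with rank-one projections, and the trace norm of a rank-one operator is explicit. One elementary lemma then bounds all three errors, using only two derivatives of $\wt W_{N,t}$ in $L^1$. Since the Fourier transform permutes the coherent states, the kinetic energy is treated as just another potential. The Weyl quantization enters only at the times $0$ and $t$, through an estimate that involves neither $V$ nor the dispersion law.

The tools are not new. Expanding the Hamiltonian around the centre of a coherent state goes back to Hepp \cite{H}; it is used for mixtures of Gaussians, in trace norm, in \cite{HRR}. Commutator expansions for Toeplitz operators with smooth symbols can be found in \cite{KL}. For the Vlasov limit, coherent states were used in \cite{AKN2} (rate $\sqrt\eps$ for the Wick symbol in $L^1$), in \cite{GP} (a Wasserstein-type distance) and in \cite{CLS} (as an intermediate step towards an $L^2$ bound). It is observed in \cite[Section 2]{BPSS} that commutators of a superposition of coherent states with $x$ and $\nabla$ can be computed by integrating by parts. From \cite{BPSS,DRS} we also keep the Duhamel--Gronwall scheme, the Hilbert--Schmidt factorization in Lemma \ref{lm:weyl}, and the use of the flow to propagate regularity. Our contribution is Lemma \ref{lm:key} and the resulting proof, which invokes no estimate from these papers.

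\section{Main result}

For $s\in\bN$, $a\ge0$ and $\langle z\rangle=(1+z^2)^{1/2}$, let
\[
\|f\|_{H^s_a}^2=\sum_{|\beta|\le s}\int_{\bR^6} dz\,\langle z\rangle^{2a}\,|\nabla^\beta f(z)|^2 .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:emb}
\|f\|_{W^{s,1}}\le C_{s,a}\|f\|_{H^s_a}\qquad\text{if } a>3 .
\end{equation}

\begin{theorem}\label{thm}
Let $V\in W^{2,\infty}(\bR^3)$. Consider operators $0\le\omega_N\le1$ on $L^2(\bR^3)$ with $\tr\omega_N=N$, whose Wigner transforms $W_N$ belong to $H^5_2$ and are bounded in $H^2_4$. Let $\omega_{N,t}$ and $\wt W_{N,t}$ solve \eqref{eq:H} and \eqref{eq:V}, starting from $\omega_N$ and $W_N$, and put $\wt\omega_{N,t}=N\,\Op(\wt W_{N,t})$. Then, for all $N$ and all $t\in\bR$,
\begin{equation}\label{eq:main}
\tr|\omega_{N,t}-\wt\omega_{N,t}|\le CN\eps\,\exp(C\exp(C|t|))\Big[1+\eps^2\|W_N\|_{H^4_2}+\eps^3\|W_N\|_{H^5_2}\Big],
\end{equation}
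where $C$ depends only on $\|V\|_{W^{2,\infty}}$ and on $\sup_N\|W_N\|_{H^2_4}$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{DRS}. There $W_N$ is bounded in $H^6_2$, the bracket is the larger expression $1+\sum_{k=1}^4\eps^k\sup_N\|W_N\|_{H^{k+2}_2}$, and $C$ depends on the same two quantities. The proof in \cite{DRS} mentions $H^2_2$ where the statement has $H^2_4$; Remark \ref{rk:weight} shows that the norm in the statement cannot be replaced by $H^2_2$. We do not discuss the further results of \cite{DRS} on weaker topologies.
\end{remark}

\begin{remark}\label{rk:sol}
Solutions are meant in the usual sense. Write $E(p)=\sqrt{1+p^2}$ and $\hp=-i\eps\nabla$. Then $\omega_{N,t}=\cU_t\,\omega_N\,\cU_t^*$, with the unitary propagator defined by
\[
i\eps\,\partial_t\,\cU_t=\big(E(\hp)+V*\rho_t\big)\,\cU_t,\qquad \cU_0=1 .
\]
Likewise $\wt W_{N,t}=W_N\circ\Phi_t^{-1}$, where $\Phi_t=(q_t,p_t)$ is the volume-preserving flow of the Hamiltonian vector field
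\[
b_t(q,p)=\big(\nabla E(p),\,-\nabla V*\wt\rho_t\,(q)\big).
\]
Both solutions exist and are unique by Picard iteration. In the interaction picture, \eqref{eq:H} is a locally Lipschitz equation in the trace class which conserves the trace norm. For \eqref{eq:V} (compare \cite{D}), we have $W_N\in L^1$ and $\nabla V*\wt\rho_t\,(q)=\int dz\,W_N(z)\nabla V(q-q_t(z))$. Hence $\Phi_t-\mathrm{id}$ solves a globally Lipschitz equation in the space of bounded continuous maps, whatever the sign of $W_N$.
\end{remark}

\section{Convergence in trace norm}

This section contains the proof of Theorem \ref{thm}, apart from two facts about functions on phase space which are proved in Section \ref{sec:aux}. We abbreviate $f_t=\wt W_{N,t}$ and take $t\ge0$; negative times are handled in the same way. In the lemmas $C$ is universal. Elsewhere it may depend on $\|V\|_{W^{2,\infty}}$ and $\sup_N\|W_N\|_{H^2_4}$.

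\bigskip

{\bf Coherent states.} For $z=(q,p)\in\bR^6$ and $f\in L^1(\bR^6)$, define
\[
\varphi_z(x)=\frac{e^{-(x-q)^2/2\eps}\,e^{ip\cdot x/\eps}}{(\pi\eps)^{3/4}},\qquad \Pi_z=|\varphi_z\rangle\langle\varphi_z|,\qquad T(f)=\int dz\,f(z)\,\Pi_z .
\]
Since $\|\varphi_z\|_2=1$, we have $\tr|T(f)|\le\|f\|_1$. Put $X=x-q$. If $F,G$ are functions of $x$ with $|F|\le|X|^m$, $|G|\le|X|^n$ and $0\le m,n\le4$, then by scaling
\begin{equation}\label{eq:rank1}
\tr|F\,\Pi_z\,G|=\|F\varphi_z\|_2\,\|G\varphi_z\|_2\le C\eps^{(m+n)/2}.
\end{equation}
Differentiating the kernel $\varphi_z(x)\overline{\varphi_z(y)}$ gives
\begin{equation}\label{eq:id}
[x_j,\Pi_z]=-i\eps\,\partial_{p_j}\Pi_z,\qquad [\hp_j,\Pi_z]=i\eps\,\partial_{q_j}\Pi_z,\qquad X_j\Pi_z+\Pi_zX_j=\eps\,\partial_{q_j}\Pi_z .
\end{equation}
For a function $U$ on $\bR^3$, the errors made by linearizing $U(x)$ and $U(\hp)$ at the centre of each coherent state are
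\[
\begin{split}
R(U,f)&=\int dz\,f(z)\,\big[U(x)-\nabla U(q)\cdot x,\ \Pi_z\big],\\
\widehat R(U,f)&=\int dz\,f(z)\,\big[U(\hp)-\nabla U(p)\cdot\hp,\ \Pi_z\big].
\end{split}
\]
Each commutator is of order $\eps$, but integration against a regular $f$ gains another factor $\eps$.

\begin{lemma}\label{lm:key}
Whenever the norms on the right are finite,
\begin{align}
\tr\big|[U(x),T(f)]\big|&\le C\eps\,\|U\|_{W^{2,\infty}}\|f\|_{W^{1,1}},\label{eq:key1}\\
\tr|R(U,f)|+\tr|\widehat R(U,f)|&\le C\eps^2\,\|\nabla^2U\|_{W^{2,\infty}}\|f\|_{W^{2,1}}.\label{eq:key2}
\end{align}
\end{lemma}

\begin{proof}
Taylor's formula and \eqref{eq:rank1} give $\tr|R(U,f)|\le C\eps\|\nabla^2U\|_\infty\|f\|_1$. In particular, we may assume by density that $f\in C_c^\infty$. By \eqref{eq:id} and an integration by parts in $p$,
\[
[U(x),T(f)]=R(U,f)+i\eps\,T\big(\nabla U(q)\cdot\nabla_pf\big),
\]
and \eqref{eq:key1} follows.

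For \eqref{eq:key2} we expand further. Denoting derivatives of $U$ by subscripts and summing over repeated indices,
\[
U(x)-U(q)-\nabla U(q)\cdot X=\tfrac12U_{jk}(q)X_jX_k+\tfrac16U_{jkl}(q)X_jX_kX_l+r_q(x),
\]
with $|r_q|\le C\|\nabla^4U\|_\infty|X|^4$. By \eqref{eq:rank1}, the remainder contributes at most $C\eps^2\|\nabla^4U\|_\infty\|f\|_1$ to $\tr|R(U,f)|$.

For the cubic term, the Leibniz rule and \eqref{eq:id} give, as $X$ does not depend on $p$,
\[
[X_jX_kX_l,\Pi_z]=-i\eps\big\{\partial_{p_l}(X_jX_k\Pi_z)+\partial_{p_k}(X_j\Pi_zX_l)+\partial_{p_j}(\Pi_zX_kX_l)\big\}.
\]
We move the derivatives onto $f$ and apply \eqref{eq:rank1} with $m+n=2$. The contribution is at most $C\eps^2\|\nabla^3U\|_\infty\|\nabla_pf\|_1$.

For the quadratic term, the symmetry of $U_{jk}$ and \eqref{eq:id} give
\[
U_{jk}[X_jX_k,\Pi_z]=U_{jk}\big(X_j[X_k,\Pi_z]+[X_k,\Pi_z]X_j\big)=-i\eps^2\,U_{jk}\,\partial_{p_k}\partial_{q_j}\Pi_z .
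\]
Its contribution to $R(U,f)$ is therefore $-\frac{i\eps^2}{2}\,T\big(\partial_{q_j}(U_{jk}\,\partial_{p_k}f)\big)$, with trace norm at most $C\eps^2\|\nabla^2U\|_{W^{1,\infty}}\|f\|_{W^{2,1}}$. This proves the bound for $R$.

Finally, conjugation by the unitary map $\psi\mapsto(2\pi\eps)^{-3/2}\int dy\,e^{-ix\cdot y/\eps}\psi(y)$ takes $\hp$ to $x$ and $\Pi_{(q,p)}$ to $\Pi_{(p,-q)}$. It thus takes $\widehat R(U,f)$ to $R(U,g)$ with $g(q,p)=f(-p,q)$, so $\widehat R$ obeys the same bound.
\end{proof}

{\bf Comparison of $\omega_{N,t}$ with $N\,T(f_t)$.} We claim that
\[
\delta(t):=\tr\big|N^{-1}\omega_{N,t}-T(f_t)\big|=\tr\big|N^{-1}\omega_N-\cU_t^*\,T(f_t)\,\cU_t\big|
\]
satisfies
\begin{equation}\label{eq:delta}
\delta(t)\le(\delta(0)+\eps)\exp(C\exp(Ct)).
\end{equation}
Since $\Phi_t$ preserves volume, $T(f_t)=\int dz\,f_0(z)\,\Pi_{\Phi_t(z)}$. By \eqref{eq:id}, each of these projections solves
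\[
i\eps\,\partial_t\Pi_{\Phi_t(z)}=\big[\nabla E(p_t)\cdot\hp+\nabla(V*\wt\rho_t)(q_t)\cdot x,\ \Pi_{\Phi_t(z)}\big].
\]
We differentiate $\cU_t^*\,\Pi_{\Phi_t(z)}\,\cU_t$, and integrate first over time and then against $f_0(z)\,dz$. This gives
\begin{equation}\label{eq:duh}
\begin{split}
\cU_t^*\,T(f_t)\,\cU_t=T(f_0)+\frac i\eps\int_0^tds\;\cU_s^*\Big\{&\widehat R(E,f_s)+R(V*\wt\rho_s,f_s)\\
&+\big[V*(\rho_s-\wt\rho_s),T(f_s)\big]\Big\}\,\cU_s .
\end{split}
\end{equation}
The differentiation is allowed because $z\mapsto\varphi_z$ is smooth with values in the domain of $E(\hp)$. Fubini's theorem applies because all commutators with $\Pi_z$ in \eqref{eq:duh} are bounded in trace norm uniformly in $z$, by \eqref{eq:rank1} and its Fourier image.

We have $\nabla^2E\in W^{2,\infty}$ and, by Young's inequality,
\[
\|\nabla^2V*\wt\rho_s\|_{W^{2,\infty}}\le C\|f_s\|_{W^{2,1}},\qquad \|V*(\rho_s-\wt\rho_s)\|_{W^{2,\infty}}\le C\|\rho_s-\wt\rho_s\|_1 .
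\]
Since $|\varphi_z|^2$ is the heat kernel at time $\eps/4$, the position density of $T(f_s)$ is $e^{\eps\Delta/4}\wt\rho_s$. The trace norm of an operator dominates the $L^1$ norm of its density, so
\[
\|\rho_s-\wt\rho_s\|_1\le\delta(s)+\|e^{\eps\Delta/4}\wt\rho_s-\wt\rho_s\|_1\le\delta(s)+C\eps\|f_s\|_{W^{2,1}} .
\]
Moreover $\|f_s\|_{W^{2,1}}\le Ce^{Cs}$, by \eqref{eq:emb} and Proposition \ref{prop:reg}. Applying Lemma \ref{lm:key} to the three terms in \eqref{eq:duh}, we obtain
\[
\delta(t)\le\delta(0)+C\int_0^tds\;e^{Cs}\big(\eps+\delta(s)\big),
\]
and Gronwall's lemma yields \eqref{eq:delta}.

\bigskip

{\bf Comparison of $T(f)$ with $\Op(f)$.} It remains to change the quantization at a fixed time.

\begin{lemma}\label{lm:weyl}
For $f\in H^2_4\cap H^4_2$,
\[
\tr|\Op(f)-T(f)|\le C\eps\big(\|f\|_{H^2_4}+\eps^2\|f\|_{H^4_2}\big).
\]
\end{lemma}

\begin{proof}
Let $B=(1+\hp^2)(1+x^2)$, so that $\|B^{-1}\|_{\mathrm{HS}}=C\eps^{-3/2}$. For a Schwartz function $g$, \eqref{eq:Op} shows that $\|\Op(g)\|_{\mathrm{HS}}=(2\pi\eps)^{3/2}\|g\|_2$ and that
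\[
x\,\Op(g)=\Op\big((x+\tfrac{i\eps}2\nabla_v)g\big),\qquad \hp\,\Op(g)=\Op\big((v-\tfrac{i\eps}2\nabla_x)g\big).
\]
Hence $B\,\Op(g)=\Op(Lg)$, where $L$ is a linear combination of the operators $z^\alpha(\eps\nabla)^\beta$, $|\alpha|+|\beta|\le4$, with coefficients bounded for $\eps\le1$. Therefore
\[
\tr|\Op(g)|\le\|B^{-1}\|_{\mathrm{HS}}\|\Op(Lg)\|_{\mathrm{HS}}\le C\big(\|g\|_{H^0_4}+\eps\|g\|_{H^2_4}+\eps^3\|g\|_{H^4_2}\big).
\]
By density, this holds for all $g\in H^2_4\cap H^4_2$.

A Gaussian integration gives $\Pi_z=\Op\big((\pi\eps)^{-3}e^{-(\,\cdot\,-z)^2/\eps}\big)$. Thus $\Op(f)-T(f)=\Op(g)$ with
\[
g=f-e^{\eps\Delta/4}f=-\int_0^{\eps/4}d\tau\,e^{\tau\Delta}\Delta f ,
\]
where $\Delta$ now acts on $\bR^6$. Because $\langle z+z'\rangle\le2\langle z\rangle\langle z'\rangle$, the operators $e^{\tau\Delta}$, $0\le\tau\le1$, are uniformly bounded on each $H^s_a$. The second expression for $g$ then gives $\|g\|_{H^0_4}\le C\eps\|f\|_{H^2_4}$, and the first bounds the other two norms of $g$ by a multiple of those of $f$.
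\end{proof}

{\bf Proof of Theorem \ref{thm}.} Recall that $N^{-1}\omega_N=\Op(f_0)$. We use \eqref{eq:delta}, then Lemma \ref{lm:weyl} for $f_0$ and $f_t$, and then Proposition \ref{prop:reg}:
\[
\begin{split}
N^{-1}\tr|\omega_{N,t}-\wt\omega_{N,t}|&\le\delta(t)+\tr|T(f_t)-\Op(f_t)|\\
&\le C\eps\exp(C\exp(Ct))\big[1+\eps^2\|W_N\|_{H^4_2}+\eps^2\|W_N\|_{W^{3,1}}\big].
\end{split}
\]
By Lemma \ref{lm:int}, the last term in the bracket is at most $C(1+\eps^3\|W_N\|_{H^5_2})$. This proves \eqref{eq:main}. \qed

\section{Auxiliary results}\label{sec:aux}

We first propagate regularity along the Vlasov flow, arguing as in \cite[Appendix B]{BPSS}. Four derivatives suffice for our purposes.

\begin{proposition}\label{prop:reg}
Let $f_t$ solve \eqref{eq:V}, with $f_0\in H^2_4\cap H^4_2\cap W^{3,1}$. With $C$ depending only on upper bounds for $\|V\|_{W^{2,\infty}}$ and $\|f_0\|_{H^2_4}$,
\[
\|f_t\|_{H^2_4}\le Ce^{C|t|},\qquad \|f_t\|_{H^4_2}\le Ce^{C|t|}\big(\|f_0\|_{H^4_2}+\|f_0\|_{W^{3,1}}\big).
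\]
\end{proposition}

\begin{proof}
Fix $t$, and write $A\lesssim A'$ for $A\le Ce^{C|t|}A'$. For $r,s$ between $0$ and $t$, let $\Phi_{s,r}=\Phi_s\circ\Phi_r^{-1}$, so that $f_s=f_0\circ\Phi_{0,s}$. Placing at most two derivatives on $V$ and the others on $\wt\rho_s$, we see that
\begin{equation}\label{eq:b}
\|b_s\|_{C^k}\le C\big(1+\|f_s\|_{W^{k-1,1}}\big),\qquad 1\le k\le4
\end{equation}
(a convolution of an $L^\infty$ function with an $L^1$ function is bounded and continuous). In particular $\|b_s\|_{C^1}\le C$, since $\|f_s\|_1=\|f_0\|_1$. We show by induction that
\begin{equation}\label{eq:flow}
\|\nabla^k\Phi_{s,r}\|_\infty\lesssim1+\|f_0\|_{W^{k-1,1}},\qquad 1\le k\le4 .
\end{equation}
By \eqref{eq:emb}, the right-hand side is at most $C$ when $k\le3$.

For $k=1$, \eqref{eq:flow} follows from $\|b_s\|_{C^1}\le C$ and Gronwall's lemma. Let $2\le k\le4$, and suppose that the derivatives of the flow of orders $1,\dots,k-1$ are $\lesssim1$. The chain rule and conservation of volume give $\|f_s\|_{W^{k-1,1}}\lesssim\|f_0\|_{W^{k-1,1}}$. By \eqref{eq:b}, the vector field and hence the flow are of class $C^k$, and $Y_s=\nabla^k\Phi_{s,r}$ solves
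\[
\partial_sY_s=(\nabla b_s\circ\Phi_{s,r})\,Y_s+S_s,\qquad Y_r=0 .
\]
Each term of $S_s$ is a product of one derivative of $b_s$ of order at most $k$ with derivatives of $\Phi_{s,r}$ of orders $1,\dots,k-1$. Hence $|S_s|\lesssim1+\|f_0\|_{W^{k-1,1}}$. Since $|\nabla b_s|\le C$, Gronwall's lemma proves \eqref{eq:flow}.

Now apply the chain rule to $f_t=f_0\circ\Phi_{0,t}$ and change variables. The weights are controlled by $\langle\Phi_t(z)\rangle\lesssim\langle z\rangle$, which holds because $|b_s|\le C$. All derivatives of the flow that occur are $\lesssim1$, except for $\nabla^4\Phi_{0,t}$. The latter appears only in $\nabla^4f_t$, multiplied by $(\nabla f_0)\circ\Phi_{0,t}$. Thus
\[
\|f_t\|_{H^2_4}\lesssim\|f_0\|_{H^2_4},\qquad \|f_t\|_{H^4_2}\lesssim\|f_0\|_{H^4_2}+\|f_0\|_{W^{3,1}}\|f_0\|_{H^1_2},
\]
and $\|f_0\|_{H^1_2}\le\|f_0\|_{H^2_4}\le C$.
\end{proof}

The next lemma bounds the $W^{3,1}$ norm by the norms appearing in Theorem \ref{thm}. In particular, it shows that Proposition \ref{prop:reg} applies to $f_0=W_N$.

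\begin{lemma}\label{lm:int}
For $f\in H^2_4\cap H^5_2$, we have $\eps\|f\|_{W^{3,1}}\le C\big(\|f\|_{H^2_4}+\eps^3\|f\|_{H^5_2}\big)$.
\end{lemma}

\begin{proof}
By density, take $f\in C_c^\infty$. Let $n_j=\|f\|_{H^{2+j}_{4-2j/3}}$ for $0\le j\le3$. In each term of $n_j^2$ with $\beta\neq0$, integrate by parts once, using $|\nabla\langle z\rangle^{2a}|\le2a\langle z\rangle^{2a}$. The Cauchy--Schwarz inequality then gives $n_j^2\le Cn_{j-1}n_{j+1}$ for $j=1,2$. Hence $n_1\le Cn_0^{2/3}n_3^{1/3}$, and so $\eps n_1\le C(n_0+\eps^3n_3)$. Finally $\|f\|_{W^{3,1}}\le Cn_1$ by \eqref{eq:emb}, because $10/3>3$.
\end{proof}

The proof of Theorem \ref{thm} is now complete. We close with a comment on its hypotheses, which is not used above.

\begin{remark}\label{rk:weight}
A bound on $W_N$ in $H^6_2$ alone does not imply \eqref{eq:main}. Take $V(x)=\cos x_1$ and $W_N=\frac12(G+G_N)$. Here $G$ is the standard Gaussian density on $\bR^6$, and $G_N$ is the centred product Gaussian with standard deviation $\eps$ in $v_1$ and $\ell=\eps^{-13}$ in the other five variables. Then $\|G_N\|_{H^6_2}\le C\eps^{-6}\ell^2(\eps\ell^5)^{-1/2}=C$. In one degree of freedom, a product Gaussian whose standard deviations have product $\sigma\ge\eps/2$ is the Wigner function of a thermal oscillator state, with trace one and norm $\eps/(\sigma+\eps/2)$. Hence $0\le\omega_N\le1$ and $\tr\omega_N=N$.

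The translation $S=e^{2\pi i\hp_1/\eps}$ commutes with the Hartree Hamiltonian. So, for every $t$,
\[
N^{-1}\tr S\omega_{N,t}=\int dx\,dv\,W_N\,e^{2\pi iv_1/\eps}\ \longrightarrow\ \tfrac12e^{-2\pi^2}\qquad(N\to\infty).
\]
The classical force is Lipschitz in space and time, uniformly in $N$. Thus the first component of $p_t(x,v)$ is $v_1+t\,c_N\sin x_1+O(t^2)$, where $c_N=\int dx\,dv\,W_N\cos x_1\to c=\frac12e^{-1/2}$. At time $t=\eps$ this gives
\[
\int dx\,dv\,\wt W_{N,\eps}\,e^{2\pi iv_1/\eps}\ \longrightarrow\ \tfrac12e^{-2\pi^2}\,\frac1{2\pi}\int_0^{2\pi}d\theta\,e^{2\pi ic\sin\theta}.
\]
The left-hand side equals $N^{-1}\tr S\wt\omega_{N,\eps}$ whenever $\wt\omega_{N,\eps}$ is trace class. Since the two limits differ, $N^{-1}\tr|\omega_{N,\eps}-\wt\omega_{N,\eps}|$ does not tend to zero.
\end{remark}

\end{document}
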